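\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ck}{C_k^{(r)}}

\title[Counting hypergraphs without a linear cycle]{Counting hypergraphs without a linear cycle:\\ all lengths and all uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\Ck$ for the linear cycle of length $k$ and uniformity $r$. Balogh, Garcia and Methuku recently showed that, for fixed $r,k\ge3$, there are $2^{(1+o(1))\ex_r(n,\Ck)}$ labelled $\Ck$-free $r$-graphs on $n$ vertices. We prove that this holds uniformly over all $r,k\geq 3$. Both parameters may depend on $n$ in any way: the cycle may be spanning, and the uniformity may be linear in $n$. When $rk=o(n)$, the exponent is $(1+o(1))\lfloor\frac{k-1}2\rfloor\binom{n-1}{r-1}$.

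For bounded $r$, the main ingredient is a power-saving Tur\'an bound for hypergraphs with small degrees. When $r$ is large and the cycle covers a positive proportion of the vertices, we find a cycle in a smoothed hypergraph and move it into the original one by exchanging boundedly many vertices of each hyperedge. This does not require knowing the Tur\'an number.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The \emph{linear cycle} $\Ck$ is obtained from a graph cycle $v_1\dots v_k$ by enlarging each edge $v_iv_{i+1}$ to a hyperedge $e_i$ with $r-2$ new vertices of its own. It has $(r-1)k$ vertices, and we call $v_1,\dots,v_k$ its \emph{junctions}. Let $\ex_r(n,F)$ be the largest size of an $F$-free $r$-graph on $[n]$, and let $\forb_r(n,F)$ be the number of $F$-free $r$-graphs on $[n]$. Passing to subhypergraphs shows that $\forb_r(n,F)\ge2^{\ex_r(n,F)}$.

Put $t=\lfloor (k-1)/2\rfloor$. No $t$ vertices meet all hyperedges of $\Ck$, so for $n\geq(r-1)k$,
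\begin{equation}\label{eq:star}
\ex_r(n,\Ck)\ge\binom nr-\binom{n-t}r\ge\bigl(1-\exp(-rt/n)\bigr)\binom nr .
\end{equation}
For fixed $r,k\ge3$, the work of Frankl and F\"uredi \cite{FF}, F\"uredi and Jiang \cite{FJ}, and Kostochka, Mubayi and Verstra\"ete \cite{KMV} gives
\begin{equation}\label{eq:turan}
\ex_r(n,\Ck)=(1+o(1))\,t\binom{n-1}{r-1}.
\end{equation}
Keevash, Lifshitz, Long and Minzer \cite{KLLM} proved \eqref{eq:turan} when $r\to\infty$ and $rk=o(n)$.

The lower bound $2^{\ex_r(n,F)}$ has the asymptotically correct exponent for every fixed $F$ that is not $r$-partite \cite{EFR,NRS}, but not for the graph $C_6$ \cite{MS}. For fixed $r,k\geq3$, Balogh, Narayanan and Skokan \cite{BNS} showed that $\forb_r(n,\Ck)=2^{\Theta(n^{r-1})}$ and asked whether the lower bound gives the correct constant. Jiang and Longbrake \cite{JL} confirmed this for $r\ge5$. The full answer is the result closest to ours.

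\begin{theorem}[Balogh, Garcia and Methuku \cite{BGM}]\label{thm:BGM}
If $r,k\ge3$ are fixed and $n\to\infty$, then $\log_2\forb_r(n,\Ck)=(1+o(1))\,\ex_r(n,\Ck)$.
\end{theorem}

The proof in \cite{BGM} needs $n$ to be very large compared with $r$ and $k$. For instance, it uses complete multipartite hypergraphs with parts of size $(r2^k)^{4r}$. One range of growing parameters can be read off from earlier work: for fixed $k$ and $\eps n\le r\le(1/k-\eps)n$, the same formula follows from the junta approximation theorem of Lifshitz \cite{Lif}. In general, such formulas can break down when the forbidden hypergraph grows. If $F$ consists of two disjoint hyperedges and $n=2r$, then $\forb_r(n,F)=3^{\ex_r(n,F)}$.

\subsection{Main result}
We show that for linear cycles no relation between the parameters is needed.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $n_0=n_0(\eps)$ such that, for all $n\ge n_0$ and all integers $r,k\ge3$,
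\[
2^{\ex_r(n,\Ck)}\le\forb_r(n,\Ck)\le2^{(1+\eps)\ex_r(n,\Ck)}.
\]
\end{theorem}

When the cycle covers a vanishing proportion of the vertices, we also determine the exponent. In particular, we obtain \eqref{eq:turan} for fixed $r$ and every $k=o(n)$.

\begin{theorem}\label{thm:value}
If $r=r(n)\geq3$ and $k=k(n)\ge3$ satisfy $rk=o(n)$, then both $\ex_r(n,\Ck)$ and $\log_2\forb_r(n,\Ck)$ are
\[
(1+o(1))\left\lfloor\frac{k-1}2\right\rfloor\binom{n-1}{r-1}.
\]
\end{theorem}

We use Theorem~\ref{thm:BGM} only when $r$ and $k$ are both bounded.

\subsection{Organization of the paper}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:tools} states the results we quote. Bounded uniformity is treated in Section~\ref{sec:bounded}, and growing uniformity in Sections~\ref{sec:sparse}--\ref{sec:linear}. The two theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:remarks} raises some questions.

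\subsection{Notation}
Set $V=[n]$ and $N=\binom nr$. We abbreviate $\ex_r(n,\Ck)$ and $\forb_r(n,\Ck)$ to $\ex$ and $\forb$, and call an $r$-graph on $V$ \emph{free} if it contains no $\Ck$. Hypergraphs are identified with their sets of hyperedges. We write $d_H(S)$ for the number of hyperedges containing $S$, and $\Delta_\ell(H)$ for its maximum over $\ell$-sets. The \emph{link} of a set $f$ is $H_f=\{e\setminus f:f\subseteq e\in H\}$. Linear paths are obtained from graph paths in the same way as linear cycles. A linear path has \emph{ends} $u,u'$ if $u$ lies only in its first hyperedge and $u'$ only in its last. The uniform distribution on a set $S$ is $u_S$.

Asymptotic notation refers to a sequence of triples $(n,r,k)$ with $n\to\infty$, $r,k\geq3$ and $n\ge(r-1)k$. All estimates are uniform over the hypergraphs involved.

\section{Proof overview}\label{sec:overview}

By passing to subsequences, we may assume that each of $r$ and $k$ is constant or tends to infinity, and that $rk/n$ tends to zero or is bounded away from zero. In view of \eqref{eq:star}, it suffices to prove
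\begin{align}
\log_2\forb&\le(1+o(1))\,t\binom{n-1}{r-1}&&\text{if }rk=o(n),\label{eq:A}\\
\log_2\forb&\le \ex+o(N)&&\text{if }rk=\Theta(n).\label{eq:B}
\end{align}

\subsection{Bounded uniformity}
We show that a free $r$-graph with $\Delta_1\le\delta n^{r-1}$ and $\Delta_2\le\delta kn^{r-2}$ has $O(\delta^{1/15}kn^{r-1})$ hyperedges. Applied at all dyadic scales, this gives a cheap encoding of the hyperedges that miss the $O(k)$ vertices of largest degree. A bipartite graph between those vertices and the others then determines the leading constant. For $k=\Theta(n)$ we use weak regularity instead.

\subsection{Growing uniformity}
If $rk=o(n)$, Shearer's inequality reduces the count to the Tur\'an problem in uniformity $r-2$. If $rk=\Theta(n)$, we consider the $r$-sets near which a given hypergraph is dense and quasirandom. If there are more than $\ex$ of them, they contain a cycle, and we perturb this cycle into the hypergraph.

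The difficulty is that the cycle may cover almost all vertices, so its hyperedges must trade vertices with one another. For $k\to\infty$, Feige's inequality allows us to arrange the trade with only $\eps k$ spare vertices. For fixed $k$ there may be no spare vertex at all. We then force two hyperedges of the cycle to have local densities summing to more than $1$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
\textbf{Parameters}&$rk=o(n)$&$rk=\Theta(n)$\\\hline
$r$ and $k$ fixed&Theorem~\ref{thm:BGM}&does not occur\\\hline
$r$ fixed, $k\to\infty$&Proposition~\ref{prop:1}&Proposition~\ref{prop:2}\\\hline
$r\to\infty$, $k\to\infty$&Proposition~\ref{prop:3}&Proposition~\ref{prop:4}\\\hline
$r\to\infty$, $k$ fixed&Proposition~\ref{prop:3}&Proposition~\ref{prop:5}\\\hline
\end{tabular}
\end{center}

\section{Tools}\label{sec:tools}

\subsection{Elementary tools}
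We use the inequalities of Shearer, Pinsker and McDiarmid in their standard forms. For $0<m\le M$, a set of size at most $M$ has at most $(3M/m)^m$ subsets of size at most $m$. This immediately gives the following criterion.

\begin{lemma}\label{lem:template}
Suppose that there is a constant $C$ such that, for every small fixed $\eps>0$, some family of $2^{o(N)}$ $r$-graphs contains, for each free $H$, a member $T$ with $|T|\le\ex+C\eps N$ and $|H\setminus T|\le C\eps N$. Then \eqref{eq:B} holds.
\end{lemma}

Fix an $r$-graph on $V$. For $f\subseteq F\subseteq V$ with $|f|\le r\le|F|$, let $\mu(f,F)$ be the proportion of $r$-sets between $f$ and $F$ that are hyperedges. Let $\En(a,b)\in[0,1]$ be the average of $\mu(f,F)^2$ over such pairs with $|f|=r-a$ and $|F|=r+b$.

\begin{lemma}\label{lem:energy}
If $f'\subseteq f\subseteq F\subseteq F'$ is a uniformly random chain of sets of sizes $r-a'$, $r-a$, $r+b$, $r+b'$, then
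\[
\E\bigl(\mu(f,F)-\mu(f',F')\bigr)^2=\En(a,b)-\En(a',b').
\]
In particular, $\En$ is non-increasing in both arguments.
\end{lemma}

\begin{proof}
By symmetry, $\E[\mu(f,F)\mid f',F']=\mu(f',F')$. Now expand the square.
\end{proof}

Note that any random chain whose law is invariant under permutations of $V$ becomes uniform once we condition on the sizes of its sets.

\subsection{Regularity and container tools}
An $r$-tuple of disjoint sets $V_1,\dots,V_r$ is \emph{$\eta$-regular} in an $r$-graph if the density of hyperedges across it changes by at most $\eta$ on passing to any subsets $W_i\subseteq V_i$ with $|W_i|\ge\eta|V_i|$.

\begin{lemma}[Weak regularity \cite{Chung}]\label{lem:reg}
Given $r$ and $\eta>0$, there is $M_0$ such that every $r$-graph on $n\geq M_0$ vertices has disjoint clusters $V_1,\dots,V_M$ of equal size, with $1/\eta\le M\le M_0$, that cover all but at most $\eta n$ vertices and form at most $\eta M^r$ $r$-tuples that are not $\eta$-regular.
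\end{lemma}

\begin{lemma}[Containers \cite{BMS,ST}, in the form of \cite{BMS2}]\label{lem:cont}
Let $\KK$ be a nonempty $k$-graph on a set $T$, and let $b,m$ be positive integers with $\Delta_\ell(\KK)\le(b/|T|)^{\ell-1}|\KK|/m$ for all $\ell\in[k]$. Then there are at most $\sum_{s\le(k-1)b}\binom{|T|}s$ subsets of $T$, each of size at most $|T|-2^{-k(k+1)}m$, such that every independent set of $\KK$ lies in one of them.
\end{lemma}

\subsection{Tools for growing uniformity}
The first result is the special case, for cycles, of the crosscut theorem for expansions of bounded-degree hypergraphs.

\begin{theorem}[Keevash, Lifshitz, Long and Minzer \cite{KLLM}]\label{thm:KLLM}
For every $\eps>0$ there is $C$ such that $\ex_r(n,\Ck)\le(1+\eps)t\binom{n-1}{r-1}$ whenever $k\geq3$, $r\ge C$ and $n\ge Crk$.
\end{theorem}

\begin{theorem}[Feige \cite{Feige}]\label{thm:Feige}
If $X_1,\dots,X_j$ are independent nonnegative random variables of mean $1$ and $\delta>0$, then $\PP(\sum X_i<j+\delta)\ge\min\{\delta/(1+\delta),1/13\}$.
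\end{theorem}

\begin{theorem}[Kahn \cite{Kahn}]\label{thm:Kahn}
For every $s$ and $\eps>0$ there is $\alpha>0$ with the following property. Suppose that the hyperedges of an $s$-graph have nonnegative weights summing to $W$, with total weight at most $1$ through each vertex and at most $\alpha$ through each pair of vertices. Then the $s$-graph has a matching of size at least $(1-\eps)W$.
\end{theorem}

\section{Enumeration in bounded uniformity}\label{sec:bounded}

In this section $r\geq3$ is fixed, and implicit constants may depend on $r$.

\subsection{Constructing cycles from linked pairs}
The first lemma is essentially from \cite{KMV}.

\begin{lemma}\label{lem:base}
If $H$ is free, then each $e\in H$ can be split into a vertex $z(e)$, its \emph{tip}, and an $(r-1)$-set, its \emph{base}, so that no set is the base of more than $rk$ hyperedges. In particular, $|H|\le rkn^{r-1}$.
\end{lemma}

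\begin{proof}
While some $(r-1)$-set lies in at least one and at most $rk$ remaining hyperedges, make it their base and delete them. Suppose that a nonempty $H'$ survives. In $H'$, any vertex of a hyperedge can be exchanged for one outside a prescribed set of at most $rk$ vertices. Hence any pair covered by $H'$ lies in a hyperedge whose other vertices avoid such a set. Start with a triangle of covered pairs and repeatedly subdivide an edge by a new vertex, until we have a graph $k$-cycle of covered pairs. Extending these pairs one at a time gives a copy of $\Ck$, a contradiction.
\end{proof}

Distinct vertices $u,u'$ are \emph{linked} in $H$ if, for every set $B$ of at most $rk$ vertices, $H$ has a linear path of length two with ends $u,u'$ whose other vertices avoid $B$.

\begin{lemma}\label{lem:close}
Let $k\ge7$ and $U\subseteq V$. Suppose that each vertex of $U$ is linked in $H$ to all but at most $s$ of the others, that $|U|\ge k/2+2s+3r$, and that more than $2rn\Delta_2(H)$ hyperedges meet $U$. Then $H$ contains $\Ck$.
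\end{lemma}

\begin{proof}
If $k$ is even, greedily choose a cyclic sequence of $k/2$ distinct vertices of $U$ in which consecutive vertices are linked. Join consecutive vertices by paths of length two, each time avoiding all other vertices chosen so far.

Let $k$ be odd. In every hyperedge meeting $U$, mark one vertex of $U$. Let $d'(a)$ count the hyperedges meeting $U$ in which $a$ is an unmarked vertex. At most $2rn\Delta_2(H)$ of these hyperedges have an unmarked vertex with $d'\le2r\Delta_2(H)$. So some $e_2$ has two unmarked vertices $a,b$ with $d'(a),d'(b)>2r\Delta_2(H)$. Choose $e_1$ counted by $d'(a)$ with $e_1\cap e_2=\{a\}$, and then $e_3$ counted by $d'(b)$ with $e_3\cap(e_1\cup e_2)=\{b\}$. This is a linear path of length three, and the marked vertices $u,u'\in U$ of $e_1,e_3$ are ends of it.

Now greedily choose a sequence from $u$ to $u'$ with $(k-5)/2\geq1$ distinct interior vertices in $U\setminus(e_1\cup e_2\cup e_3)$, in which consecutive vertices are linked. Complete the cycle as before.
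\end{proof}

\subsection{Hypergraphs with small degrees}
The set $U$ in the next proof is found by dependent random choice.

\begin{lemma}\label{lem:power}
Let $k\ge7$ and $k/n\le\delta\le1$. If $H$ is free, $\Delta_1(H)\le\delta n^{r-1}$ and $\Delta_2(H)\le\delta kn^{r-2}$, then $|H|=O(\delta^{1/15}kn^{r-1})$.
\end{lemma}

\begin{proof}
Put $\eta=\delta^{1/3}$ and write $|H|=8r\beta kn^{r-1}$, so that $\beta\le1$. Suppose for a contradiction that $\eta\le c\beta^5$, where $c=c(r)>0$ is small. Fix tips and bases as in Lemma~\ref{lem:base}.

Call a pair \emph{heavy} if it lies in more than $\eta n^{r-2}$ hyperedges. The number of hyperedges containing two intersecting heavy pairs is at most
\[
\sum_{z\in V}\left(\frac{rd_H(z)}{\eta n^{r-2}}\right)^2n^{r-3}\le r^3\delta\eta^{-2}|H|\le\frac{|H|}2 .
\]
For every other $e\in H$, choose distinct vertices $x(e),w(e)$ of its base such that $\{x(e),z(e)\}$ is not heavy. We say that the arc $x(e)\to w(e)$ \emph{carries} $e$. An arc carries at most $rkn^{r-3}$ hyperedges, so at least $3\beta n^2$ arcs carry at least $\beta kn^{r-3}$ each. In the digraph of these arcs, delete all arcs leaving vertices of out-degree less than $\beta n$. The resulting digraph $G$ has at least $2\beta n^2$ arcs, and hence at least $\beta n$ vertices of in-degree at least $\beta n$.

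Let $x,x'$ be unlinked, as witnessed by $B$, and let $m(x,x')$ be their number of common out-neighbours in $G$. At least $m(x,x')\beta^2k^2n^{2r-6}$ pairs $(e,e')$ are carried by arcs $x\to w$ and $x'\to w$ with a common head. Each of them satisfies one of the following:
\begin{itemize}
\item[(i)] $|e\cap e'|\ge2$;
\item[(ii)] $e\setminus\{x\}$ or $e'\setminus\{x'\}$ meets $B$.
\end{itemize}
Over all $x,x'$ together, at most $r^2|H|\Delta_2(H)=O(\delta k^2n^{2r-3})$ pairs satisfy (i).

For (ii), consider the hyperedges $e$ with $x(e)=x$. A given vertex $v\ne x$ lies in the base of at most $rkn^{r-3}$ of them and is the tip of at most $\eta n^{r-2}$. Since $k\le\eta n$, this is $O(\eta n^{r-2})$ in all. Given $e$, there are at most $rkn^{r-3}$ choices for $e'$. By symmetry, $O(\eta k^2n^{2r-5})$ pairs satisfy (ii) for each $x,x'$. Therefore
\[
\sum_{x,x'\text{ unlinked}}m(x,x')=O(\eta\beta^{-2}n^3).
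\]

It follows that some in-neighbourhood of size at least $\beta n$ contains $O(\eta\beta^{-3}n^2)=O(c\beta^2n^2)$ unlinked pairs. Remove its vertices that lie in more than $s=\beta n/8$ of these pairs. The remaining set $U$ has $|U|\ge\beta n/2\ge k/2+2s+3r$, because $k/2+3r\le rk\le rc\beta n$. Each vertex of $U$ has out-degree at least $\beta n$ in $G$, so at least $\beta^3kn^{r-1}/2>2rn\Delta_2(H)$ hyperedges have $x(e)\in U$. By Lemma~\ref{lem:close}, $H$ is not free.
\end{proof}

\subsection{Cycles of sublinear length}

\begin{lemma}\label{lem:high}
Let $k\to\infty$ with $k=o(n)$, and fix $\delta>0$. For a free $H$, put $J=\{v:d_H(v)>\delta n^{r-1}\}$, and for $v\in J$ put $S_v=\{x\notin J:d_H(\{v,x\})>2rkn^{r-3}\}$. Then $|J|\le r^2k/\delta$ and
\[
\sum_{v\in J}|S_v|\le\bigl(\tfrac12+o(1)\bigr)kn .
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:base}. If $x\in S_v$, then $\{v,x\}$ extends to a hyperedge avoiding any $2rk$ other vertices. Consequently, $v,v'\in J$ are linked whenever $|S_v\cap S_{v'}|>rk$.

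Suppose that the sum is at least $(1/2+2\eps)kn$ for a fixed $\eps>0$, and let $J_x=\{v:x\in S_v\}$. At least $\eps kn/|J|\geq\eps\delta n/r^2$ vertices $x$ have $|J_x|\ge(1/2+\eps)k$. An unlinked pair lies in $J_x$ for at most $rk$ vertices $x$. So one of these large sets $J_x$ contains only $O_{\eps,\delta}(k^3/n)=o(k^2)$ unlinked pairs. Remove its $o(k)$ vertices that lie in more than $s=\eps k/4$ of them. The remaining set $U$ has $|U|\ge k/2+2s+3r$. It meets at least $|U|\delta n^{r-1}/r>2rn^{r-1}\geq 2rn\Delta_2(H)$ hyperedges, contrary to Lemma~\ref{lem:close}.
\end{proof}

\begin{proposition}\label{prop:1}
If $r$ is fixed, $k\to\infty$ and $k=o(n)$, then \eqref{eq:A} holds.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$, set $\delta_i=2^{-i}\delta$, and let $m$ be least with $\delta_m\le\sqrt{k/n}$. Given a free $H$ and $0\le i\le m$, let $T_i$ consist of all $r$-sets that contain a vertex $v$ with $d_H(v)>\delta_in^{r-1}$ or a pair $S$ with $d_H(S)>\delta_ikn^{r-2}$. Put $T_{m+1}=\binom Vr$. We count the bits needed to describe $H$.

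By Lemma~\ref{lem:base}, $T_i$ is specified by $O(k/\delta_i)$ vertices and $O(n/\delta_i)$ pairs. Thus the whole chain $T_0\subseteq\dots\subseteq T_{m+1}$ costs $O(n^{3/2}\log^2n)$ bits, and $|T_{i+1}|=O(\delta_i^{-2}kn^{r-1})$ for $0\le i\le m$. Lemma~\ref{lem:power} gives $|H\setminus T_i|=O(\delta_i^{1/15}kn^{r-1})$. Describing $H\cap(T_{i+1}\setminus T_i)$ for each $i$ therefore determines $H\setminus T_0$ at a cost of
\[
\sum_{i=0}^mO\bigl(\delta_i^{1/15}\log(1/\delta_i)\bigr)kn^{r-1}=O(\delta^{1/16}kn^{r-1})
\]
bits.

Once $\delta k\ge1$, the family $T_0$ consists of the $r$-sets meeting the set $J$ of Lemma~\ref{lem:high}. The sets $S_v$ cost $O_\delta(kn)$ bits. We spend one bit on each $r$-set $\{v\}\cup f$ with $v\in J$ and $f\subseteq S_v$. Their number is
\[
\sum_{v\in J}\binom{|S_v|}{r-1}\le\sum_{v\in J}\frac{|S_v|}n\binom n{r-1}\le\bigl(\tfrac12+o(1)\bigr)k\binom n{r-1}.
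\]
Any other member of $H\cap T_0$ contains two vertices of $J$, or some $v\in J$ and $x\notin J\cup S_v$. There are at most $|J|^2n^{r-2}+2rk|J|n^{r-2}=o(kn^{r-1})$ such hyperedges. As $|T_0|=O_\delta(kn^{r-1})$, they cost $o(kn^{r-1})$ bits. Adding up and letting $\delta\to0$ gives \eqref{eq:A}.
\end{proof}

\subsection{Cycles of linear length}
Here we follow the regularity approach of \cite{EFR}.

\begin{proposition}\label{prop:2}
If $r$ is fixed and $k\to\infty$, then \eqref{eq:B} holds.
\end{proposition}

\begin{proof}
Fix a small $\eps>0$, and put $\kappa=\eps^r/4$ and $\eta=\kappa/4$. Apply Lemma~\ref{lem:reg} to a free $H$, and let $L$ be the cluster size. Call an $r$-tuple of clusters \emph{dense} if it is $\eta$-regular with density at least $\eps$. Let $T$ consist of all $r$-sets lying across dense tuples. There are $2^{O(n)}$ possibilities for $T$, and $|H\setminus T|=O(\eps N)$. We claim that $T$ becomes free when every cluster is shrunk to $\lfloor(1-3\eps)L\rfloor$ vertices. This gives $|T|\le\ex+O(\eps N)$, so Lemma~\ref{lem:template} applies.

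Suppose that the shrunken hypergraph contains a cycle $e_1,\dots,e_k$ with junctions $v_i,v_{i+1}\in e_i$. We embed it into $H$, sending each vertex into its own cluster. Reserve $\lceil\eps L\rceil$ vertices in each cluster, and call a vertex \emph{available} if it is neither reserved nor used. Every cluster always has at least $\eps L$ available vertices. Regularity has the following consequence. Given sets of size at least $\eps L$ in $r-1$ clusters of a dense tuple, all but at most $\eta L$ \emph{exceptional} vertices of its remaining cluster lie in at least $2\kappa L^{r-1}$ hyperedges across these sets.

Once $v_i$ is placed, a \emph{candidate} for $e_i$ is a hyperedge of $H$ through it whose other vertices are available and lie in the correct clusters. Place $v_1$ at an available vertex with at least $2\kappa L^{r-1}$ candidates for $e_1$, and with at least as many possible images of $e_k$ whose other vertices are reserved. Suppose that $e_i$ has at least $\kappa L^{r-1}$ candidates. At most $\eta L^{r-1}$ of them place $v_{i+1}$ at a vertex that is exceptional for $e_{i+1}$ and the currently available sets. Choose any other. Then $e_{i+1}$ has at least $2\kappa L^{r-1}-rL^{r-2}\ge\kappa L^{r-1}$ candidates. In this way we embed $e_1,\dots,e_{k-3}$.

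At least $\kappa L/2$ vertices play the role of $v_{k-1}$ in at least $\kappa L^{r-2}/2$ candidates for $e_{k-2}$. The same is true of $v_k$ and the reserved images of $e_k$. By regularity, $e_{k-1}$ has an image containing one vertex of each kind whose other vertices are available. Finally, $\kappa L^{r-2}/2>2rL^{r-3}$, so $e_{k-2}$ and $e_k$ can be embedded without unwanted intersections. This contradicts the freeness of $H$.
\end{proof}

\section{Growing uniformity: the sparse case}\label{sec:sparse}

\begin{proposition}\label{prop:3}
If $r\to\infty$ and $rk=o(n)$, then \eqref{eq:A} holds.
\end{proposition}

\begin{proof}
Fix a small $\eps>0$ and put $M=\lceil8\eps^{-3}\rceil k$. Given a free $H$, call an $(r-2)$-set $f$ \emph{rich} if the graph $H_f$ has a matching of size $M$. We first bound the proportion $\varrho$ of rich sets.

For $Z\subseteq V$ of size $\lfloor\eps n\rfloor$, let $G_Z$ consist of the $(r-2)$-sets $f\subseteq V\setminus Z$ such that $H_f$ has $2k$ disjoint edges inside $Z$. A copy of $C_k^{(r-2)}$ in $G_Z$ would extend greedily to a copy of $\Ck$ in $H$. By Theorem~\ref{thm:KLLM}, the density of $G_Z$ in $\binom{V\setminus Z}{r-2}$ is therefore at most $(1+o(1))rt/((1-\eps)n)$.

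Choose disjoint $f$ and $Z$ uniformly at random. Given that $f$ is rich, fix a matching of size $M$ in $H_f$, and let $X$ count its edges inside $Z$. Then $\E X\ge\eps^2M/2\ge4k/\eps$, and $\operatorname{Var}X\le\E X$ by negative correlation. Chebyshev's inequality gives $\PP(X\geq2k)\geq1-\eps$. Hence
\[
\varrho\le(1+o(1))\frac{rt}{(1-\eps)^2n}.
\]

Now let $H$ be a uniformly random free $r$-graph, let $\Ent$ denote entropy in bits, and put $Q=\binom{n-r+2}2$. If $f$ is not rich, then $H_f$ has a vertex cover of size at most $2M$, which leaves at most $2^{4Mn}$ possibilities for $H_f$. So $\Ent(H_f)\le1+Q\,\PP(f\text{ is rich})+4Mn$. Each $r$-set contains $\binom r2$ sets $f$, and $\binom r2N=\binom n{r-2}Q$. Shearer's inequality thus gives
\[
\frac{\log_2\forb}N\le\frac{\E_f\,\Ent(H_f)}Q\le(1+o(1))\frac{rt}{(1-\eps)^2n}+O\Bigl(\frac Mn\Bigr).
\]
Since $t\ge k/4$ and $r\to\infty$, we have $M=o(rt)$. As $rN/n=\binom{n-1}{r-1}$, letting $\eps\to0$ completes the proof.
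\end{proof}

\section{Growing uniformity: long cycles}\label{sec:long}

\subsection{Rainbow matchings with few spare vertices}
Let $j=bi$, where $b\geq2$ and $i\geq1$ are integers. We regard a $j$-graph $F$ on $V$ as a symmetric function $V^j\to\{0,1\}$. For $d\in[0,1]$ and a distribution $\rho$ on $V$, define
\[
\Lambda_\rho(F,d)=\E_y\bigl(\E_{y'}F(y,y')-d\bigr)^2=\E\bigl[(F(y,y')-d)(F(y,y'')-d)\bigr],
\]
where $y\sim\rho^{j-i}$ and $y',y''\sim\rho^i$ are independent. Thus $\Lambda_\rho(F,d)$ is nonnegative, and it is the $\rho^{j+i}$-average of a function bounded by $1$ in absolute value. It is essential below that $b$ and $\gamma$ do not depend on $i$.

\begin{lemma}\label{lem:rainbow}
For $0<\eps<1/10$ there are $b\geq2$ and $\gamma>0$ such that the following holds for every $j=bi$ and all $k\ge k_0(\eps,j)$. Let $|P|\ge(j+\eps)k$, and let $F_1,\dots,F_k$ be $j$-graphs with $\Lambda_{u_P}(F_\ell,d_\ell)\le\gamma$ for some $d_\ell\in[\eps,1]$. Then there are pairwise disjoint sets $A_\ell\in F_\ell$, $\ell\in[k]$, inside $P$.
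\end{lemma}

The link between fractional matchings and small-deviation inequalities goes back to \cite{AFHRRS}. The proof of \eqref{eq:peres} below is Peres's noise stability argument \cite{Peres}.

\begin{proof}
Put $\kappa=\eps^2/10$, and choose $b,\gamma$ with $b^{-1/2}+\gamma^{1/2}\le\kappa$. We restrict every $F_\ell$ to $P$ and sample from $u_P$. Let $w:P\to[0,\infty)$ have mean $1$, and let $G:P^j\to\{0,1\}$ indicate that the coordinates have total $w$-weight at most $j+\eps/4$. By Theorem~\ref{thm:Feige}, $\E G\ge\eps/5$. We also have
\begin{equation}\label{eq:peres}
\PP\bigl(G(y,y')\ne G(y,y'')\bigr)\le b^{-1/2}.
\end{equation}
To see this, split the coordinates into $b$ groups of size $i$. Sample each group twice, and let a random sign select one of the two samples. Given the samples, $2G-1$ is a $\pm1$-valued function of $b$ signs that is monotone, in one direction or the other, in each sign. The probability that a sign is pivotal is then the absolute value of its Fourier coefficient. By Parseval and Cauchy--Schwarz, these probabilities sum to at most $\sqrt b$. Averaged over the samples, each of them equals the left side of \eqref{eq:peres}.

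It follows that
\[
\E[F_\ell G]\ge\E[F_\ell(y,y')G(y,y'')]-b^{-1/2}\ge d_\ell\,\E G-\gamma^{1/2}-b^{-1/2}\ge\kappa .
\]
So at least $\kappa|P|^j/j!$ sets $A\in F_\ell$ have $w(A)\le j+\eps/4$. Let $\mathcal M_\ell$ be the compact convex set of distributions on $F_\ell$ whose atoms are at most $j!/(\kappa|P|^j)$. For each $w$, some member of $\mathcal M_\ell$ has $\E\,w(A)\le j+\eps/4$. By the minimax theorem, a single $\lambda_\ell\in\mathcal M_\ell$ does this for all $w$. Taking $w$ supported on one vertex, we obtain
\[
\lambda_\ell(\{A:v\in A\})\le\frac{j+\eps/4}{|P|}\qquad\text{for all }v\in P.
\]

Fix $\zeta>0$ with $(j+\eps/4)/(j+\eps)\le1-\zeta(j+1)$. There is a set $P'\subseteq P$ of size at most $\zeta|P|$ that contains $\Omega_{\eps,j}(|P|^j)$ hyperedges of every $F_\ell$. Indeed, by McDiarmid's inequality and a union bound, a random set of density $\zeta/2$ works. Let $\lambda'_\ell$ be $\lambda_\ell$ conditioned on $A\cap P'=\emptyset$, an event of probability at least $1-\zeta(j+1)$.

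On the vertex set $[k]\sqcup P$, give the hyperedge $\{\ell\}\cup A$ weight $\lambda'_\ell(A)$. The total weight is $k$, the weight through any vertex is at most $1$, and the weight through any pair is $O_{\eps,j}(1/k)$. Theorem~\ref{thm:Kahn} provides disjoint sets $A_\ell\in F_\ell$ outside $P'$ for all but $o(k)$ indices. The remaining sets can be chosen greedily inside $P'$.
\end{proof}

\subsection{Exchanging vertices along a cycle}

\begin{proposition}\label{prop:4}
If $r\to\infty$ and $k\to\infty$, then \eqref{eq:B} holds.
\end{proposition}

\begin{proof}
Since $n\geq(r-1)k$, both $r$ and $k$ are $o(n)$. Fix $0<\eps<1/10$ and take $b,\gamma$ from Lemma~\ref{lem:rainbow}. Choose $0<\alpha<1/4$ and then $\xi>0$ so that
\[
\alpha+4\sqrt\alpha<\gamma\qquad\text{and}\qquad8\xi/\eps^2+2\xi/\alpha\le\eps\alpha .
\]

\smallskip\noindent\textbf{Step 1: the smoothed hypergraph.}
Let $H$ be free. With densities taken in $H$, write $\mu(f)=\mu(f,V)$ and $\En_a=\En(a,n-r)$. By monotonicity, some $i=(2b)^s$ with $0\le s\le1/\xi$ satisfies $\En_i-\En_{2bi}\le\xi$. Put $j=bi$, which is bounded in terms of $\eps$. Let $\mathcal S$ be the family of $(r-j)$-sets $f$ with $\mu(f)\ge2\eps$. Let $T$ consist of the $r$-sets at least half of whose $(r-j)$-subsets lie in $\mathcal S$.

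Since $\binom n{r-j}=o(N)$, there are $2^{o(N)}$ possibilities for $T$. Let $e$ be a uniform $r$-set and $f$ a uniform $(r-j)$-subset of $e$. Then $\PP(e\in H,\,f\notin\mathcal S)\le2\eps$, so $|H\setminus T|\le4\eps N$. By Lemma~\ref{lem:template}, it remains to derive a contradiction from
\begin{equation}\label{eq:bigT}
|T|>\ex+3\eps N .
\end{equation}

\smallskip\noindent\textbf{Step 2: a cycle with many good subsets.}
Put $z=\lceil\eps k\rceil$. A set of $z$ vertices meets at most $rzN/n\le2\eps N$ of the $r$-sets. Hence $n-z\ge(r-1)k$, for otherwise $\ex\ge\binom{n-z}r\ge(1-2\eps)N$, contrary to \eqref{eq:bigT}. For a $z$-set $Z$, define
\[
q=k+\left\lfloor\frac{n-z-(r-1)k}r\right\rfloor,\qquad\theta=\frac z{jq+z},\qquad\nu=(1-\theta)u_V+\theta u_Z .
\]
Note that $q\geq k$ and $qr=(1+o(1))n$. We abbreviate $\Lambda_\rho(H_f,\mu(f))$ to $\Lambda_\rho(f)$.

If $Z$ is uniformly random, then the joint law of $j+i$ samples from $\nu$ is within $o(1)$ of $u_V^{j+i}$ in total variation, because $z\to\infty$. Such samples are distinct and avoid $f$ with probability $1-o(1)$. So Lemma~\ref{lem:energy} gives $\E_Z\E_f\Lambda_\nu(f)=\En_i-\En_j+o(1)$. Fix $Z$ with $\E_f\Lambda_\nu(f)\le2\xi$. Call $f$ \emph{good} if $\mu(f)\ge\eps$ and $\Lambda_\nu(f)\le\alpha$.

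Let $f,f'$ be independent uniform $(r-j)$-subsets of $e$. Since $|f\cap f'|\ge r-2j$, Lemma~\ref{lem:energy} gives $\E(\mu(f)-\mu(f\cap f'))^2\le\En_j-\En_{2j}\le\xi$. Thus $\E(\mu(f)-\mu(f'))^2\le4\xi$, and
\[
\PP(e\in T,\,\mu(f)<\eps)\le2\,\PP(\mu(f')\ge2\eps,\,\mu(f)<\eps)\le8\xi/\eps^2 .
\]
With Markov's inequality, this yields $\PP(e\in T,\ f\text{ is not good})\le\eps\alpha$. So for all but at most $\eps N$ members of $T$, at least a $1-\alpha$ proportion of the $(r-j)$-subsets are good. By \eqref{eq:bigT}, more than $\ex$ of these members avoid $Z$, and hence they contain a linear cycle $e_1,\dots,e_k$. Choose further pairwise disjoint $r$-sets $e_{k+1},\dots,e_q$ that avoid both $Z$ and the cycle.

\smallskip\noindent\textbf{Step 3: releasing vertices.}
Independently for each $\ell\in[q]$, let $R_\ell$ consist of $j$ independent uniform samples from $e_\ell$, conditioned on being distinct. For $\ell\le k$, condition also on the events that $R_\ell$ contains no junction and that $f_\ell=e_\ell\setminus R_\ell$ is good. In each case we condition on an event of probability at least $1-2\alpha$. Let
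\[
P=Z\cup R_1\cup\dots\cup R_q .
\]
This union is disjoint, so $|P|=jq+z\ge(j+\eps)k$. Moreover, $P$ avoids every $f_\ell$.

Let $\rho_\ell$ be the common law of the $j$ samples forming $R_\ell$. Relative entropy with respect to a product measure is superadditive, so
\[
j\,\KL(\rho_\ell\,\|\,u_{e_\ell})\le\ln\frac1{1-2\alpha}\le4\alpha .
\]
Put
\[
\rho=\frac{1-\theta}q\sum_{\ell=1}^q\rho_\ell+\theta u_Z,\qquad\nu'=\frac{1-\theta}q\sum_{\ell=1}^qu_{e_\ell}+\theta u_Z .
\]
By convexity, $\KL(\rho\,\|\,\nu')\le4\alpha/j$. All but $o(n)$ vertices lie in exactly one $e_\ell$, so $\|\nu'-\nu\|_1=o(1)$. Since $j+i\le 2j$, Pinsker's inequality gives $\|\rho^{j+i}-\nu^{j+i}\|_1\le4\sqrt\alpha+o(1)$. Therefore
\begin{equation}\label{eq:rho}
\Lambda_\rho(f)\le\alpha+4\sqrt\alpha+o(1)\qquad\text{for every good }f.
\end{equation}

\smallskip\noindent\textbf{Step 4: redistributing the released vertices.}
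Fix $\ell\le k$ and condition on $R_\ell$. A sample from $u_P$ is obtained by choosing $Z$ with probability $\theta$, or one of $R_1,\dots,R_q$ with probability $(1-\theta)/q$ each, and then a uniform element of the chosen set. With probability $1-O_\eps(1/q)$, a sequence of $j+i$ samples never chooses $R_\ell$ and chooses none of $R_1,\dots,R_q$ twice. As these sets are independent,
\[
\E\bigl[\Lambda_{u_P}(f_\ell)\mid R_\ell\bigr]=\Lambda_\rho(f_\ell)+O_\eps(1/q).
\]
Changing one set $R_{\ell'}$ with $\ell'\neq\ell$ changes $\Lambda_{u_P}(f_\ell)$ by $O_\eps(1/q)$. By \eqref{eq:rho} and McDiarmid's inequality, $\Lambda_{u_P}(f_\ell)>\gamma$ with probability at most $\exp(-\Omega_\eps(q))$.

Since $k\le q$, some outcome has $\Lambda_{u_P}(f_\ell)\le\gamma$ for all $\ell\in[k]$. Lemma~\ref{lem:rainbow} then gives pairwise disjoint sets $A_\ell\subseteq P$ with $f_\ell\cup A_\ell\in H$. These $k$ hyperedges have the same pairwise intersections as $e_1,\dots,e_k$. They form a copy of $\Ck$ in $H$, a contradiction.
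\end{proof}

\section{Supersaturation in linear uniformity}\label{sec:linear}

In this section $k\geq3$ is fixed and $r/n\to p>0$. Since $n\ge(r-1)k$, we have $p\le1/k$. For $p<1/k$ one could appeal to \cite{Lif}. We give a direct argument that also covers $p=1/k$.

\begin{lemma}\label{lem:conflict}
Fix $0<\eps<1$ and $D$, and let $n$ be large. Let $T$ be an $r$-graph on $V$ with $|T|\ge\ex+4\eps N$, and let $\Gamma$ be a graph of maximum degree at most $D$ whose vertices are the hyperedges of $T$. Then $T$ contains a copy of $\Ck$ that is independent in $\Gamma$.
\end{lemma}

\begin{proof}
Put $k'=k$ if $p<1/k$, and $k'=k-1$ if $p=1/k$. Choose $0<\theta<p/2$ and $\xi>0$ with
\[
k'(p+\theta)+\theta\le1\qquad\text{and}\qquad3k\sqrt\xi\le\eps^k/2 .
\]
All densities are taken in $T$.

\smallskip\noindent\textbf{Step 1: choosing a scale.}
Fix integers $m_1<m_2<\cdots$ with $m_1$ large and $\lfloor\theta m_{s+1}\rfloor\ge(k+1)m_s$. By monotonicity of $\En$, one of the first $\lceil(2k+2)/(\eps\xi)\rceil$ terms $m$ satisfies
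\begin{equation}\label{eq:scale}
\En(b,b)-\En(m^*,m^*)\le\frac{\eps\xi}{2k+2},\qquad\text{where }b=\lfloor\theta m\rfloor,\ m^*=(k+1)m .
\end{equation}
Take uniformly random disjoint $m$-sets $R_0,\dots,R_k$, with union $R^*$. For an $r$-set $e$, put $g(e)=\mu(e\setminus R^*,e\cup R^*)$, and note that $\sum_eg(e)=|T|$. For $R\in\{R_0,\dots,R_k\}$ and $U\subseteq R$ of size $|e\cap R|+b$, put
\[
g_U(e)=\mu\bigl(e\setminus R,\,(e\setminus R)\cup U\bigr).
\]
Call $e$ \emph{good} if every such $R$ satisfies
\[
\bigl||e\cap R|-pm\bigr|\le\theta m\qquad\text{and}\qquad\E_U\bigl(g_U(e)-g(e)\bigr)^2\le\xi ,
\]
where $U$ is uniform.

Let $e$ be uniformly random. As $m_1$ is large, the first condition fails for some $R$ with probability at most $\eps/2$. When it holds for $R$, we have $b\le|e\cap R|\le m-b$. Apply Lemma~\ref{lem:energy} to the chain
\[
e\setminus R^*\subseteq e\setminus R\subseteq(e\setminus R)\cup U\subseteq e\cup R^*,
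\]
conditioned on its sizes. By \eqref{eq:scale} and Markov's inequality, the second condition then fails for $R$ with probability at most $\eps/(2k+2)$. We may therefore fix $R_0,\dots,R_k$ so that all but at most $\eps N$ of the $r$-sets are good.

\smallskip\noindent\textbf{Step 2: a cycle with large local densities.}
We find a linear cycle $e_1,\dots,e_k$ of good sets, not necessarily in $T$, such that $g(e_\ell)\ge\eps$ for all $\ell$ and such that, if $p=1/k$,
\begin{equation}\label{eq:two}
g(e_i)+g(e_j)\ge1+\eps\qquad\text{for some }i\ne j .
\end{equation}
At least $|T|-2\eps N>\ex$ good sets have $g\ge\eps$, which settles the case $p<1/k$.

Let $p=1/k$. Take a uniformly random $L$-set $Y$, where $L$ is a large constant. Put $y(e)=(|e\cap Y|-pL)/\sqrt{p(1-p)L}$, and let $\Phi$ be the standard normal distribution function. By the central limit theorem, $\PP(\Phi(-y(e))\le x)\ge x-\eps$ for every $e$ and every $x\le1$. So for some $Y$, at least $|T|-2\eps N$ sets $e$ satisfy
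\[
g(e)\ge\Phi(-y(e))+\eps .
\]
More than $\ex$ of them are good, and these contain a cycle $e_1,\dots,e_k$. Only the junctions are covered twice, so $\sum_\ell|e_\ell\cap Y|\le L+k$. Hence $\sum_\ell y(e_\ell)\le k/\sqrt{p(1-p)L}\le\eps$, and the two smallest values satisfy $y(e_i)+y(e_j)\le\eps$. Then
\[
\Phi(-y(e_i))+\Phi(-y(e_j))\ge\Phi(-y(e_i))+\Phi(y(e_i)-\eps)\ge1-\eps,
\]
which gives \eqref{eq:two}.

\smallskip\noindent\textbf{Step 3: perturbing the cycle.}
Some $R\in\{R_0,\dots,R_k\}$ contains no junction. Let $\sigma$ permute $R$ uniformly at random and fix all other vertices. The sets $\sigma(e_\ell)$ form a linear cycle, and the sets $A_\ell=\sigma(e_\ell\cap R)$ are uniformly random disjoint subsets of $R$ of prescribed sizes. Let $X_\ell$ indicate that $\sigma(e_\ell)\in T$. We claim that
\begin{equation}\label{eq:product}
\Bigl|\E\prod_{\ell\in I}X_\ell-\prod_{\ell\in I}g(e_\ell)\Bigr|\le|I|\sqrt\xi\qquad\text{for all }I\subseteq[k]\text{ with }|I|\le k' .
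\end{equation}
By the choice of $\theta$, at least $b$ vertices of $R$ lie outside $\bigcup_{\ell\in I}A_\ell$. Fix $\ell\in I$, and form $U$ by adding $b$ of these vertices, chosen at random, to $A_\ell$. Then $U$ is uniform in $R$. Given $U$ and the other sets indexed by $I$, the set $A_\ell$ is uniform in $U$, so $X_\ell$ has conditional mean $g_U(e_\ell)$. Replacing $X_\ell$ by $g(e_\ell)$ therefore changes the expectation of the product by at most $\E|g_U(e_\ell)-g(e_\ell)|\le\sqrt\xi$. Induction proves \eqref{eq:product}.

If $p<1/k$, then \eqref{eq:product} gives $\E\prod_{\ell=1}^kX_\ell\ge\eps^k/2$. If $p=1/k$, we use $X_iX_j\ge X_i+X_j-1$ together with \eqref{eq:two} and \eqref{eq:product} to get
\[
\E\prod_{\ell=1}^kX_\ell\ge\bigl(g(e_i)+g(e_j)-1\bigr)\prod_{\ell\ne i,j}g(e_\ell)-3k\sqrt\xi\ge\frac{\eps^k}2 .
\]
Finally, let $\ell\neq\ell'$. Since $k'\geq2$, once $A_\ell$ is given, the set $A_{\ell'}$ is uniform among $\binom{m-|A_\ell|}{|A_{\ell'}|}\ge b$ possibilities. So the perturbed cycle contains an edge of $\Gamma$ with probability at most $k^2D/b$. This is less than $\eps^k/2$ when $m_1$ is large, and some $\sigma$ gives the required copy.
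\end{proof}

We now build a balanced collection of cycles greedily, as in \cite{MS,BGM}.

\begin{proposition}\label{prop:5}
If $k$ is fixed and $r/n\to p>0$, then \eqref{eq:B} holds.
\end{proposition}

\begin{proof}
Fix a small $\eps>0$ and a large integer $D$, and let $|T|\ge\ex+5\eps N$. Let $\KK$ be a maximal family of copies of $\Ck$ in $T$ which, viewed as a $k$-graph on $T$, has $\Delta_1(\KK)\le D^{k-1}$ and $\Delta_2(\KK)\le1$. Join two members of $T$ in $\Gamma$ if they lie in a common member of $\KK$. Then $\Gamma$ has maximum degree at most $kD^{k-1}$.

At least $\eps N$ members of $T$ have degree $D^{k-1}$ in $\KK$. Otherwise Lemma~\ref{lem:conflict}, applied to the other members, would give a cycle that could be added to $\KK$. Thus $|\KK|\ge\eps ND^{k-1}/k$, and Lemma~\ref{lem:cont} applies with $b=\lceil|T|/D\rceil$ and $m=\lfloor\eps N/k\rfloor$. It covers the free subhypergraphs of $T$ by $2^{O_k(N\log D/D)}$ containers, each of size at most $|T|-\Omega_k(\eps N)$.

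Start from $\binom Vr$ and repeat this for every container of size at least $\ex+5\eps N$. The process stops after $O_k(1/\eps)$ rounds, so
\[
\log_2\forb\le\ex+5\eps N+O_k\Bigl(\frac{N\log D}{\eps D}\Bigr).
\]
Let $D\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:value}]
We always have $\forb\ge2^{\ex}$. If $n<(r-1)k$, then every $r$-graph is free and equality holds. So if either theorem is false, it fails by a fixed relative error along a sequence with $n\to\infty$ and $n\ge(r-1)k$. Pass to a subsequence on which $r/n$ and $rk/n$ converge and each of $r,k$ is constant or tends to infinity.

Suppose that $rk/n\to0$. Then \eqref{eq:A} holds. This follows from Theorem~\ref{thm:BGM} and \eqref{eq:turan} if both parameters are constant, from Proposition~\ref{prop:1} if only $r$ is constant, and from Proposition~\ref{prop:3} if $r\to\infty$. Together with \eqref{eq:star}, it gives
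\[
(1-o(1))\,t\binom{n-1}{r-1}\le\ex\le\log_2\forb\le(1+o(1))\,t\binom{n-1}{r-1}.
\]
So neither theorem fails along this subsequence. In particular, Theorem~\ref{thm:value} is proved.

Suppose instead that $rk/n$ has a positive limit. Then \eqref{eq:B} holds, by Proposition~\ref{prop:2} if $r$ is constant, by Proposition~\ref{prop:5} if $k$ is constant, and by Proposition~\ref{prop:4} otherwise. Since \eqref{eq:star} gives $\ex=\Omega(N)$, we obtain $\log_2\forb=(1+o(1))\ex$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The range of parameters in Theorem~\ref{thm:main} cannot be enlarged, since the statement is false for $r=2$ and $k=6$ \cite{MS}. Our proof gives no useful bound on $n_0(\eps)$, and it would be interesting to know whether the relative error is at most $n^{-c}$ for an absolute constant $c>0$.

When $rk=\Theta(n)$, we compare $\forb$ with $\ex$ without evaluating either. The arguments in Sections~\ref{sec:long} and~\ref{sec:linear} rely mainly on the fact that almost all vertices of each hyperedge of $\Ck$ have degree one. It is natural to ask for which other growing hypergraphs the estimate \eqref{eq:B} holds all the way up to the spanning case.

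\end{document}
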